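\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathrm U}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Hreg}{\mathcal H_{reg}}
\newcommand{\honey}{\mathtt{HONEY}}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Alt}{Alt}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[A direct proof of the honeycomb formula]{A direct proof of the honeycomb formula for volumes of moduli spaces of flat unitary connections}
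\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
François, García-Zelada, Lévy and Tarrago expressed the volume of the moduli space of flat $\U(n)$-connections on a compact oriented surface as a sum of volumes of polytopes of coloured honeycombs. Their proof rests on quantum Schubert calculus and on the puzzle rule for two-step flag manifolds. We give a direct proof, starting from Witten's character formula. A honeycomb is read as a motion of $n$ particles, and the Fourier transform of its volume is computed from a lemma on two neighbouring particles. We also specify which degenerate honeycombs must be counted, which is necessary for the formula to hold in all cases.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Atiyah and Bott \cite{AB}, it is known that flat unitary connections on a compact oriented surface, with boundary holonomies in given conjugacy classes, form a symplectic moduli space. Witten \cite{Wi} computed its volume as a series of characters. Meinrenken and Woodward \cite{MW} derived this series from an alternating sum of volumes for the three-holed sphere. Neither expression is visibly non-negative. The additive analogue, the density of the spectrum of a sum of two Hermitian matrices, does have a positive expression: it is given by the volume of the polytope of honeycombs of Knutson and Tao \cite{KT}.

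François, García-Zelada, Lévy and Tarrago \cite{FGLT} recently obtained a positive formula for all surfaces. Up to an explicit normalisation, it reads
\[
\Vol\big[M_{g,p}(\alpha_1,\dots,\alpha_p)\big]=\sum_G\frac{\Vol\big[\honey^G(\alpha_1,\dots,\alpha_p)\big]}{\sqrt{\#\{\text{spanning trees of }G\}}},
\]
where $\honey^G$ is a set of coloured honeycombs with graph $G$, drawn on one triangle for each pair of pants. The difficulty lies in the three-holed sphere, for which the only proof we know has four stages. The volume is a limit of quantum Littlewood--Richardson coefficients. These are structure constants of two-step flag manifolds \cite{BKT}, and therefore count puzzles \cite{BKPT}. François and Tarrago \cite{FT} convert the puzzles into coloured hives and pass to the limit. Finally, the hives are converted into honeycombs in \cite{FGLT}.

We give a proof which uses none of these results and works with honeycombs throughout. Sweeping the triangle by a horizontal line turns a honeycomb into a motion of $n$ particles of six kinds. The only case analysis is a table concerning two neighbouring particles (Lemma \ref{lem:exchange}). It has three consequences: collisions of particles can be replaced by an antisymmetrisation, so can the sides of the triangle, and particles of different colours can be moved past each other. Once the colours are sorted, what remains is a product of two Gelfand--Tsetlin integrals, and this gives the coefficients of Witten's series. The general surface then follows from the orthogonality of characters.

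One point of the statement needs care. In \cite{FGLT} only non-degenerate honeycombs are counted. Read literally, the formula then fails in some cases, for instance for the torus with one hole (Remark \ref{rem:necessary}). We prove it for every surface, every pants decomposition and all regular classes, with a rule saying which degenerate honeycombs to include. We also prove that the rule has no effect for generic classes when no pair of pants is glued to itself.

The model, the formula and the description of honeycombs as flows are those of \cite{FGLT}. The method closest to ours is the integrable approach to puzzles of Zinn-Justin \cite{ZJ} and of Knutson and Zinn-Justin \cite{KZ}. We expect Lemma \ref{lem:exchange} to be a degenerate form of their Yang--Baxter relation for two-step puzzles, but we check it by hand. Honeycombs were viewed as scattering diagrams by Gleizer and Postnikov \cite{GP}. Our treatment of collisions is a coordinate Bethe ansatz \cite{Ya}, in the spirit of the Karlin--McGregor formula \cite{KM}, and the passage from a lattice sum to characters is as in \cite{DW,MW}. For the additive problem, an elementary description of the support by honeycombs was recently given in \cite{MPW}, by different means.

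\section{Notations and statement of the main result}

\subsection{Conjugacy classes and the volume function}
Fix $n\geq3$ and put $M=\binom n2$. The regular conjugacy classes of $\U(n)$ are those of the matrices $\operatorname{diag}(e^{2\pi i\theta_j})$, with $\theta$ in
$\Hreg=\{1>\theta_1>\dots>\theta_n\geq0\}$.
We write $|\theta|$ for the sum of the entries of a vector, $\tilde\theta=(1-\theta_n,\dots,1-\theta_1)$, and $\delta_\Z$ for the Dirac comb on $\R$. For a highest weight $\lambda\in\Z^n$ with character $\chi_\lambda$, set
\[
\Delta(\theta)=\prod_{i<j}2\sin\pi(\theta_i-\theta_j),\qquad \phi_\lambda=\Delta\chi_\lambda,\qquad D_\lambda=\prod_{i<j}2\pi(\lambda_i-\lambda_j+j-i).
\]
Then $|\phi_\lambda|\leq n!$ and $\phi_\lambda(\tilde\theta)=\overline{\phi_\lambda(\theta)}$. Weyl's integration formula for $\SU(n)$, translated by a scalar matrix, says that for every $s\in\R$
\begin{equation}\label{eq:orth}
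\text{the $\phi_\lambda$ with $\lambda_n=0$ are orthonormal for the measure }\delta_\Z(|\theta|-s)\,\dd\theta\text{ on }\Hreg .
\end{equation}

Consider a surface of genus $g$ with $p$ boundary components, where $N=2g+p-2\geq1$. For $\alpha_1,\dots,\alpha_p\in\Hreg$ with $\sum_j|\alpha_j|\in\Z$, define
\[
W_{g,p}(\alpha_1,\dots,\alpha_p)=\sum_{\lambda:\,\lambda_n=0}D_\lambda^{-N}\prod_{j=1}^p\phi_\lambda(\alpha_j).
\]
The series converges normally. Indeed, with $m_i=\lambda_i-\lambda_{i+1}+1$, we have $D_\lambda\geq\prod m_i\cdot\sum m_i\geq(\prod m_i)^{n/(n-1)}$.

The one result on moduli spaces that we quote is Witten's formula \cite{Wi}, \cite[Section 5]{MW}. For regular classes of $\SU(n)$, and the inner product in which roots have squared length $2$, the symplectic volume (in the expected dimension) of the moduli space of flat $\SU(n)$-connections is
\[
n\,\frac{\Vol(\SU(n))^N}{\Vol(\mathbb T)^p}\sum_{\lambda:\,\lambda_n=0}\frac{\prod_j\phi_\lambda(\alpha_j)}{(\dim\lambda)^N}=n^g\,W_{g,p}(\alpha_1,\dots,\alpha_p).
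\]
Here $\mathbb T$ is the maximal torus, $\Vol(\mathbb T)=\sqrt n$ and $\dim\lambda=D_\lambda\Vol(\SU(n))/\Vol(\mathbb T)$. The case of $\U(n)$ reduces to this one on multiplying the classes by scalars whose product is $1$, which does not change $W_{g,p}$.

The volume function of \cite{FGLT} is this volume divided by $\prod_j\Delta(\alpha_j)$, times a constant which depends on conventions. There, each pair of pants carries a constant $c_{0,3}$ and each of the $N-1$ separating gluings carries a factor $1/n$. We adopt this normalisation:
\begin{equation}\label{eq:Z}
Z_{g,p}=\frac{c_{0,3}^N}{n^{2g+p-3}\prod_j\Delta(\alpha_j)}\,W_{g,p},\qquad c_{0,3}=\frac{2^{(n+1)\bmod2}(2\pi)^{(n-1)(n-2)}}{n!}.
\end{equation}

\subsection{Triangular honeycombs}
Give the point $x_1+x_2e^{i\pi/3}$ of the plane the coordinates $(x_0,x_1,x_2)$, where $x_0+x_1+x_2=1$ and indices are read modulo $3$. Let $T$ be the triangle $\{x_0,x_1,x_2\geq0\}$ and $\partial_iT$ its side $\{x_i=0\}$. A segment has \emph{type} $\ell$ if $x_\ell$ is constant on it. This constant is its \emph{height}.

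\begin{definition}[Honeycomb]
A \emph{honeycomb} in a closed convex domain is a finite set of non-trivial segments or half-lines, called edges, each having a type and a colour in $\{0,1,3\}$, with the following properties.
\begin{enumerate}
\item Edges meet the boundary only at endpoints, and such an endpoint belongs to a single edge.
\item Every other endpoint is shared by three edges at angles $2\pi/3$, whose colours in counterclockwise order are $(0,0,0)$, $(1,1,1)$ or $(0,1,3)$.
\item Otherwise two edges meet only by crossing, and then, for some $\ell$, one has colour $0$ and type $\ell$ while the other has colour $1$ and type $\ell-1$.
\end{enumerate}
A \emph{triangular honeycomb} is a honeycomb in $T$ with $n$ endpoints on each side, such that each edge ending on $\partial_iT$ has colour $0$ and type $i+1$, or colour $1$ and type $i+2$, the colour being a non-decreasing function of $x_{i+1}$ along that side.
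\end{definition}

The \emph{boundary values} of a triangular honeycomb are $a=(a^0,a^1,a^2)\in\Hreg^3$, where $a^i$ lists the coordinates $x_{i+1}$ of the endpoints on $\partial_iT$. Its \emph{structure graph} $G$ is the coloured graph formed by the edges and their endpoints, with ordered boundary vertices; crossings are not vertices. Let $\mathcal G$ be the set of these graphs, and $\honey^G$ the set of triangular honeycombs with graph $G$. The heights $L=(L_e)$ of the edges lie in the affine space
\[
\mathcal L^G=\Big\{L:\ \sum_{e\ni x}L_e=1\text{ at each trivalent vertex }x\Big\}.
\]
The boundary value at a boundary edge $e$ is $L_e$ for colour $0$ and $1-L_e$ for colour $1$. We shall see that $\mathcal G$ is finite, that each $G$ is connected, and that the heights identify $\honey^G$ with a bounded open subset of $\mathcal L^G$ which is a finite union of convex polytopes.

We now add part of the boundary of this open set. Fix $\xi=(\xi^0,\xi^1,\xi^2)\in\R^{3n}$ with $|\xi|=0$ and $\xi^0_n,\xi^1_n,\xi^2_n>0$, whose entries satisfy no other rational linear relation. For each $G$, choose a vector $\xi^G$ parallel to $\mathcal L^G$ which changes the boundary values by $\xi$, and put
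\[
\honey_+^G=\{L\in\mathcal L^G:\ L+\varepsilon\xi^G\in\honey^G\text{ for all small }\varepsilon>0\}.
\]
This set lies between $\honey^G$ and its closure.

\subsection{\texorpdfstring{$(g,p)$}{(g,p)}-honeycombs}
Choose a pants decomposition of the surface. Take one copy of $T$ for each of the $N$ pairs of pants, and glue their sides accordingly, reversing orientations. A \emph{$(g,p)$-honeycomb} consists of $N$ triangular honeycombs whose endpoints coincide along glued sides. In other words, two glued sides carry boundary values $\theta$ and $\tilde\theta$; the colours need not agree.

The structure graph is obtained from a tuple $G=(G_1,\dots,G_N)\in\mathcal G^N$ by identifying matched boundary vertices, and is also denoted by $G$. Let $\tau(G)$ be its number of spanning trees. For $\alpha=(\alpha_1,\dots,\alpha_p)$, let $\honey^G(\alpha)$ be the set of elements of $\prod_i\honey^{G_i}$ which match along the glued sides and have values $\alpha$ on the $p$ free sides. Define $\honey^G_+(\alpha)$ in the same way from the sets $\honey_+^{G_i}$. In the Euclidean space of heights, these sets lie in an affine subspace of dimension $(g-1)n^2+1+pM$, and $\Vol$ denotes the Euclidean volume in that dimension.

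\subsection{The volume formula}

\begin{theorem}[Volume formula]\label{th:main}
For all $\alpha_1,\dots,\alpha_p\in\Hreg$ with $\sum_j|\alpha_j|\in\Z$,
\begin{equation}\label{eq:main}
Z_{g,p}(\alpha)=\frac{c_{0,3}^N}{n^{2g+p-3}\prod_{j=1}^p\Delta(\alpha_j)}\sum_{G\in\mathcal G^N}\frac{\Vol\big[\honey_+^G(\alpha)\big]}{\sqrt{\tau(G)}}.
\end{equation}
If no triangle is glued to itself, then $\honey_+^G(\alpha)$ and $\honey^G(\alpha)$ have the same volume for all $\alpha$ outside a finite union of hyperplanes.
\end{theorem}

By \eqref{eq:Z}, what has to be proved in \eqref{eq:main} is that the sum over $G$ equals $W_{g,p}(\alpha)$.

\subsection*{Organisation of the paper}
Section \ref{sec:tools} describes the measure on honeycombs, turns honeycombs into particles and proves the two-particle lemma. Section \ref{sec:pants} treats the three-holed sphere. Section \ref{sec:gluing} completes the proof of Theorem \ref{th:main} and shows that degenerate honeycombs cannot be left out.

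\section{Heights, particles and exchange relations}\label{sec:tools}

\subsection{The measure on heights}

\begin{lemma}[Heights]\label{lem:heights}
A graph $G\in\mathcal G$ determines the directions of its edges, and the heights identify $\honey^G$ with a bounded open subset of $\mathcal L^G$. Whether $L\in\mathcal L^G$ belongs to it depends only on the signs of the affine forms
\begin{equation}\label{eq:forms}
L\mapsto x_\ell-x'_\ell,\qquad \ell\in\{0,1,2\},\quad x,x'\text{ vertices of }G.
\end{equation}
\end{lemma}

\begin{proof}
Let $u_e,u'_e$ be the unit vectors along the oriented edge $e$ in two honeycombs with graph $G$, and $|e|u_e$ the edge itself in the first. The flow $u-u'$ vanishes on boundary edges and has no divergence. Summation by parts gives $\sum_e|e|\langle u_e,u_e-u'_e\rangle=0$, so $u=u'$. Hence the heights determine the position of each vertex.

A small change of $L$ in $\mathcal L^G$ keeps disjoint edges disjoint and preserves crossings, which gives openness. Finally, the forms \eqref{eq:forms} give the signed lengths of the edges, the distances of the vertices to the sides, and the position of each vertex relative to each edge.
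\end{proof}

On honeycombs in any domain we use the measure
\[
\mu=\prod_e\dd L_e\prod_{x\text{ trivalent}}\delta\Big(\sum_{e\ni x}L_e-1\Big),
\]
summed over all graphs. It is invariant under the rotations of $T$, and it factorises when a honeycomb is cut along a line, the two halves of a cut edge having the same height.

Orient the edges of type $\ell$ along $e^{2\pi i(\ell+1)/3}$. At a trivalent vertex the three edges are all incoming or all outgoing, and a boundary edge leaves its boundary vertex exactly when its colour is $0$. So the vertex equations, the boundary values and the gluing conditions prescribe the divergence of the flow $L$ at each vertex of $G$. The sum of these equations over a connected component says that the sum of its boundary values is a given integer.

Suppose that $G$ is connected and omit the equation at one vertex $x^\circ$. The Gram matrix of the remaining equations is the reduced Laplacian of $G$, whose determinant is $\tau(G)$ by the matrix-tree theorem (compare \cite{BHN}). Hence, on the space of solutions,
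\begin{equation}\label{eq:vol}
\vol:=\frac{\Vol}{\sqrt{\tau(G)}}=\prod_e\dd L_e\prod_{x\neq x^\circ}\delta(\text{equation at }x).
\end{equation}
In particular, for connected $G\in\mathcal G$, the boundary values map $\mu|_{\honey^G}$ to $\vol[\honey^G(a)]\,\delta_\Z(|a|)\,\dd a$.

\subsection{Sweeping a honeycomb}
Call $t=x_2$ the \emph{time} and $z=x_1$ the \emph{position}. An edge of colour $j$ is a particle $l_j$ of velocity $-1$ if its type is $0$, and a particle $r_j$ of velocity $0$ if its type is $1$. The \emph{state} at a given time is the increasing list $z$ of positions, together with the word $w$ formed by the letters of the particles. Edges of type $2$ are horizontal and act instantaneously. The definition of a honeycomb translates into the following rules.
\begin{equation}\label{eq:rules}
\begin{array}{c|c|c}
\text{colour of the horizontal edge}&\text{effect of its right end}&\text{particles it may cross}\\\hline
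0&l_0\to r_0\ \text{ or }\ l_1\to r_3&r_1\\
1&l_1\to r_1\ \text{ or }\ l_3\to r_0&l_0\\
3&l_0\to r_1&\text{none}
\end{array}
\end{equation}
The left end of a horizontal edge has the reverse effect. Two particles may meet only in the crossing $r_0l_1\to l_1r_0$. A horizontal edge joining two particles is called an \emph{exchange}.

Say that the letters $r_1,r_3,l_1$ are \emph{marked}. Horizontal edges of colour $0$ or $1$ do not move the marks, and one of colour $3$ moves a mark one step to the right. Let
\[
w_*=r_1^d\,l_0^{n-d},\qquad C=\{0<z_1<\dots<z_n<1\}.
\]
A triangular honeycomb starts from a state $(z,w_*)$ with $z\in C$ and $0\leq d\leq n$. It meets the left side $\partial_1T$ at times $b\in C$: first $n-d$ horizontal edges of colour $0$ enter, then $d$ particles $l_1$ leave. It meets the right side $\partial_0T$ at times $c\in C$: first $d$ horizontal edges of colour $1$ leave, then $n-d$ particles $r_0$. The number $d$ is the same on all sides, by conservation of marks and by rotation. The boundary values are
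\begin{equation}\label{eq:abc}
a^0=(1-c_1,\dots,1-c_n),\qquad a^1=(b_n,\dots,b_1),\qquad a^2=(1-z_1,\dots,1-z_n).
\end{equation}

Each exchange and each crossing of particles lowers the number of pairs formed by an $r$ to the left of an $l$. So there are boundedly many of them, and $\mathcal G$ is finite. Following a particle backwards, each vertex equation determines one new height, with coefficient $1$. Hence \emph{the final positions of the particles and the times of the horizontal edges are coordinates in which $\mu$ is Lebesgue measure}. We discard the null set on which two events are simultaneous.

\subsection{Exchange relations}
Consider the complex vector space whose basis is the set of words of a given length. The rules \eqref{eq:rules} define the following operators, which send a word to $0$ when the move is impossible:
\begin{itemize}
\item $F_j$: a horizontal edge of colour $j$ comes from the left and ends in the word;
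\item $E_j$: a horizontal edge of colour $j$ starts in the word and leaves to the right;
\item $P_j$: a horizontal edge of colour $j$ crosses the whole word;
\item $X$: the sum of all possible exchanges.
\end{itemize}
For a vector of parameters $k$, one for each letter, put
\[
K(k)\,w=Xw+\Big(\sum_{i:\ w_i\text{ is an }l}k_i\Big)w .
\]

Take first words of length two. Fix two distinct numbers, and consider functions $f$ of their two orderings $(k_1,k_2)$. Put $f^*(k_1,k_2)=f(k_2,k_1)$ and $\partial f=(f-f^*)/(k_2-k_1)$. The symmetric functions are those of the form $\partial f$. Call a vector-valued function \emph{admissible} if it is a sum of functions of the following four forms:
\begin{enumerate}
\item[(a)] $\partial f\;xx$, for any letter $x$;
\item[(b)] $[xy]_f=f\,xy+\partial f\,yx$, where $xy$ is one of
\[
l_1l_0,\ l_3l_0,\ l_1l_3,\qquad r_1r_0,\ r_1r_3,\ r_3r_0,\qquad r_0l_0,\ r_1l_0,\ r_1l_1,\ r_0l_3,\ r_3l_1;
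\]
\item[(c)] $f\,r_3l_3$;
\item[(d)] $f_1\,r_1l_3+f_2\,r_3l_0+f_3\,r_0l_1+f\,l_1r_0+\partial f\,(l_0r_3+l_3r_1)$, where
\begin{equation}\label{eq:central}
\partial(f_1+f_2)=f_3+f^*.
\end{equation}
\end{enumerate}
By \eqref{eq:central}, $f-f_3$ is symmetric. So an admissible function $\psi$ has the following property:
\begin{equation}\label{eq:sym}
\psi_{l_ir_j}\text{ is symmetric for }(i,j)\neq(1,0),\qquad\text{and}\qquad\psi_{l_1r_0}-\psi_{r_0l_1}\text{ is symmetric}.
\end{equation}

\begin{lemma}[Two particles]\label{lem:exchange}
The operators $F_j$, $E_j$, $P_j$ and $K(k_1,k_2)$ preserve admissibility.
\end{lemma}

\begin{proof}
The operators $P_0,P_1$ are the projections on $r_1r_1$ and $l_0l_0$, and $P_3=0$. The operators $F_j$ kill $r_3l_3$ and all words made of two $r$'s. Their remaining values are:
\[
\begin{array}{c|ccc}
 & F_0 & F_1 & F_3\\\hline
\partial f\,l_0l_0 & \partial f\, r_0l_0 & 0 & \partial f\, r_1l_0\\
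\partial f\,l_1l_1 & \partial f\, r_3l_1 & \partial f\, r_1l_1 & 0\\
\partial f\,l_3l_3 & 0 & \partial f\, r_0l_3 & 0\\
{}[l_1l_0]_f & f\,r_3l_0+\partial f\,r_0l_1 & [r_1l_0]_f & \partial f\,r_1l_1\\
{}[l_3l_0]_f & \partial f\,r_0l_3 & [r_0l_0]_f & \partial f\,r_1l_3\\
{}[l_1l_3]_f & f\,r_3l_3 & f\,r_1l_3+\partial f\,r_0l_1 & 0\\
{}[r_0l_0]_f & \partial f\,r_0r_0 & 0 & \partial f\,r_1r_0\\
{}[r_1l_0]_f & [r_1r_0]_f & 0 & \partial f\,r_1r_1\\
{}[r_1l_1]_f & [r_1r_3]_f & \partial f\,r_1r_1 & 0\\
{}[r_0l_3]_f & 0 & \partial f\,r_0r_0 & 0\\
{}[r_3l_1]_f & \partial f\,r_3r_3 & \partial f\,r_1r_3 & 0\\
\text{(d)} & [r_3r_0]_f & [r_1r_0]_f & \partial f\,r_1r_3
\end{array}
\]
Since $\partial\partial=0$, each entry has one of the forms (a)--(d). Reversing words and substituting $l_0\leftrightarrow r_1$, $l_1\leftrightarrow r_0$, $l_3\leftrightarrow r_3$ preserves the four forms and turns $F_0,F_1,F_3$ into $E_1,E_0,E_3$. This settles the $E_j$.

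The operator $K$ multiplies words $ll$ by $k_1+k_2$, words $rr$ by $0$, and $r_3l_3$ by $k_2$. For the last five words $xy$ in (b), the only exchange is $xy\to yx$, so
\[
K[xy]_f=k_2f\,xy+(k_1\partial f+f)\,yx=[xy]_{k_2f}.
\]
In (d), the exchanges are $r_1l_3\to l_1r_0$, $r_3l_0\to l_1r_0$, $r_0l_1\to l_0r_3$ and $r_0l_1\to l_3r_1$. Put $h=f_1+f_2$. Then $K$ multiplies $f_1,f_2,f_3$ by $k_2$, replaces $f$ by $k_1f+h$, and replaces the last coefficient by $k_1\partial f+f_3$. The result has the form (d), because \eqref{eq:central} gives
\[
\partial(k_1f+h)=k_1\partial f-f^*+\partial h=k_1\partial f+f_3,\qquad
\partial(k_2h)=k_2\partial h+h^*=k_2f_3+(k_1f+h)^*.\qedhere
\]
\end{proof}

\subsection{Plane waves}
Return to words of length $n$. Fix distinct positive times $b'_j$ and $c'_j$, possibly none. For $k\in\C^n$ and $t\in\R$, let $\psi(t,k)$ solve $\partial_t\psi=K(k)\psi$ with $\psi(0,k)=w_*$, except that it is multiplied by $F_0$ at each time $b'_j$ and by $E_1$ at each time $c'_j$. Put
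\[
\Psi_t(z,w)=\sum_{\sigma\in S_n}\sgn(\sigma)\,e^{\sigma k\cdot z}\,\psi_w(t,\sigma k),\qquad A_k(z)=\det(e^{k_iz_j}).
\]
Thus $\Psi_0(z,w)=\mathbf 1_{w=w_*}A_k(z)$.

\begin{lemma}[Plane waves]\label{lem:wave}
Let $t_0<t_1$ be different from the times $b'_j,c'_j$. For every word $w$, almost every increasing $z$ and all $k$,
\[
\Psi_{t_1}(z,w)=\int\Psi_{t_0}(\text{state at time }t_0)\,\dd\mu .
\]
The integral is over the honeycombs in the strip $t_0\leq t\leq t_1$ with final state $(z,w)$ whose unbounded edges are horizontal, of colour $0$ to the left at the times $b'_j$ and of colour $1$ to the right at the times $c'_j$.
\end{lemma}

\begin{proof}
By continuity we may take the $k_i$ distinct. Fix $i$, and regard $\psi$ as a family of two-letter functions of $(k_i,k_{i+1})$, indexed by the other letters and the order of the other parameters. These functions are admissible at time $0$, since $r_1r_1$, $r_1l_0$ and $l_0l_0$ are. Each of $K(k)$, $F_0$, $E_1$ is a sum of products of two factors: an operator on the other letters which does not involve $k_i,k_{i+1}$, and either the identity or an operator of Lemma \ref{lem:exchange}. So the functions are admissible at all times.

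Suppose that $z_i=z_{i+1}$ and that $w_iw_{i+1}$ is an $l$ followed by an $r$. Pair each $\sigma k$ with the vector obtained by swapping its entries $i,i+1$. By \eqref{eq:sym}, $\Psi_t(z,w)=0$ unless $w_iw_{i+1}=l_1r_0$, and in that case $\Psi_t(z,w)$ is unchanged when these letters are replaced by $r_0l_1$.

It is enough to treat an interval containing no $b'_j$ or $c'_j$, because $F_0$ and $E_1$ have exactly the effect of the unbounded edges. Move the particles backwards from $(z,w)$ without exchanges. Only a pair $lr$ can meet. Let the pairs $l_1r_0$ cross, and stop at time $t_0$ or when another pair meets. Along this motion $\Psi_t$ is continuous, and it vanishes at the end in the second case. The velocities cancel the diagonal part of $K$, so
\[
\frac{\dd}{\dd t}\Psi_t(z(t),w(t))=\sum_{w'}X_{w(t),w'}\,\Psi_t(z(t),w').
\]
Integrating, $\Psi_{t_1}(z,w)$ is the contribution of the honeycomb without exchange, if there is one, plus an integral over the last exchange and its time. Apply the same identity just before that exchange, and iterate. The process stops, as the number of exchanges is bounded.
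\end{proof}

\section{The three-holed sphere}\label{sec:pants}

\subsection{Reflection in a side}
Consider the honeycombs in $\{t\leq0\}$ whose unbounded edges are $d$ particles $r_1$ and $n-d$ particles $l_0$. We call them \emph{outer parts}. By \eqref{eq:rules}, their only events are exchanges $r_1l_0\to l_0r_1$ of colour $3$. Their word at very negative times is $w_*$. Let $y\in\R^n$ list, in the order of this word, the positions at time $0$ of the lines carrying the unbounded edges.

\begin{lemma}[Reflection]\label{lem:wall}
Let $z\in C$, and let $w$ be a rearrangement of $w_*$. The outer parts with final state $(z,w)$ lie in $\{x_0>0,\ x_1>0\}$ and have $y\in(0,1)^n$. For almost every $z$ and every bounded antisymmetric function $\Phi$, their integral is
\[
\int\Phi(y)\,\dd\mu=\mathbf 1_{w=w_*}\,\Phi(z).
\]
\end{lemma}

\begin{proof}
Backwards in time, $x_0$ and $x_1$ are non-decreasing along each particle, so both stay positive. A backward exchange moves an $r$ to the left and an $l$ to the right. Hence every $r$ stays in $0<x_1<1$ and every $l$ in $0<x_0<1$, which gives $y\in(0,1)^n$. At times $t\leq-1$, every $l$ is then to the right of every $r$, so the word is $w_*$.

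No exchange produces $w_*$, so $\psi_{w_*}(-1,k)=\exp(-\sum_{i>d}k_i)$. The value of $\Psi_{-1}$ at the state at time $-1$ is therefore $A_k(y)$. Lemma \ref{lem:wave} on $[-1,0]$ gives the formula for $\Phi=A_k$ and all $k$. The general case follows because a compactly supported measure is determined by its Laplace transform.
\end{proof}

\subsection{Free histories}
Let $b'\in(0,1)^{n-d}$ and $c'\in(0,1)^d$ be increasing, with no common entry. Let $\kappa\in\{0,1\}^n$ have $d$ ones. A \emph{free history} is an evolution of a word for $t\geq0$, with no positions and no crossings of particles. It consists of $F_0$ at the times $b'$, $E_1$ at the times $c'$, and exchanges at other times. We require the $i$-th letter to start as $l_0$ and end as $r_0$ if $\kappa_i=0$, and to start as $r_1$ and end as $l_1$ if $\kappa_i=1$. Since marks can only move to the right, they do not move at all.

Let $\eta_i$ be the time which the $i$-th letter spends as an $l$ if $\kappa_i=0$, and minus the time it spends as an $r$ if $\kappa_i=1$. For real $k$, put $I_\kappa(k)=\int e^{k\cdot\eta}$, where the integral is over free histories, with Lebesgue measure on the times of the exchanges. Write $V(k)=\prod_{i<j}(k_j-k_i)$.

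\begin{lemma}[Sorting the colours]\label{lem:free}
Let $k=(v,u)\in\R^d\times\R^{n-d}$ have distinct entries, with $\min v>\max u$. Then
\[
I_{1^d0^{n-d}}(v,u)=\frac{A_u(b')}{V(u)}\;\frac{A_v(-c')}{V(-v)}\;\prod_{i,j}\frac1{v_i-u_j}.
\]
\end{lemma}

\begin{proof}
We first show that, for two numbers $v>u$ in adjacent places,
\begin{equation}\label{eq:commute}
I_{\cdots10\cdots}(\dots,v,u,\dots)=\frac1{v-u}\,I_{\cdots01\cdots}(\dots,u,v,\dots).
\end{equation}
Fix the history of the other letters, and the times and colours of all horizontal edges except the exchanges within the pair. Let $t$ be later than these times. Up to time $t$, the pair evolves by a product $U(k_1,k_2)$ of exponentials of $K(k_1,k_2)$ and of operators $F_j,E_j,P_j$ with $j\neq3$. Put
\[
\omega=U(v,u)\,r_1l_0,\qquad\omega'=U(u,v)\,l_0r_1 .
\]
In the order $10$, the word at time $t$ is either $l_1r_0$, or one of $r_1l_3$, $r_3l_0$. In the second case one more exchange occurs, at a time $t+s$, with extra weight $e^{(u-v)s}$. In the order $01$, the word at time $t$ is already $r_0l_1$. After removing a common factor $e^{-vt}$, we must show that
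\begin{equation}\label{eq:pair}
\omega_{l_1r_0}+\frac{\omega_{r_1l_3}+\omega_{r_3l_0}}{v-u}=\frac{\omega'_{r_0l_1}}{v-u}.
\end{equation}
Let $f(v,u)=1$ and $f(u,v)=0$, so that $\partial f=1/(u-v)$. By Lemma \ref{lem:exchange}, $U[r_1l_0]_f$ is admissible. Its term $\partial f\,Ul_0r_1$ has its mark on the right, so it does not involve $r_1l_3$, $r_3l_0$ or $l_1r_0$. Relation \eqref{eq:central}, evaluated at $(u,v)$, is then exactly \eqref{eq:pair}. As all weights are positive, we may integrate over what was fixed and obtain \eqref{eq:commute}.

After $d(n-d)$ such moves, it remains to compute $I_{0^{n-d}1^d}(u,v)$. Here $l_3$ never occurs. Indeed, the leftmost letter which is ever $l_3$ must later receive an edge of colour $1$ from an unmarked letter on its left, and that letter would become $l_3$. Symmetrically, $r_3$ never occurs. So no horizontal edge passes between the two blocks, and the integral is a product.

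In the left block, the first letter becomes $r_0$ at each time $b'_j$. It returns to $l_0$ by an exchange with the second letter at times $y$ satisfying $b'_j<y_j<b'_{j+1}$, and $\eta_1=|b'|-|y|$. The integral $J$ of this block therefore satisfies the Gelfand--Tsetlin recursion
\begin{equation}\label{eq:GT}
J(u;b')=\int e^{u_1(|b'|-|y|)}J(u_2,u_3,\dots;y)\,\dd y .
\end{equation}
Its solution is $A_u(b')/V(u)$, by induction and integration of the determinant column by column. The right block is the mirror image, with parameters $-v$ and times $c'$.
\end{proof}

\subsection{The law of the boundary values}
Let $b,c\in C$. By \eqref{eq:GT}, $A_k(b)/V(k)$ is the Laplace transform of a finite measure on $[b_1,b_n]^n$. This measure is the image of Lebesgue measure on a Gelfand--Tsetlin polytope of dimension $M$, under a linear map with no constant coordinate. Convolving it with $\sum_\sigma\sgn(\sigma)\delta_{-\sigma c}$ gives an antisymmetric signed measure $\rho$ on $(-1,1)^n$, which does not charge the coordinate hyperplanes and satisfies
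\[
\hat\rho(k):=\int e^{k\cdot z}\,\dd\rho(z)=\frac{A_k(b)A_k(-c)}{V(k)} .
\]
Let $\mu_{b,c}$ be the image of $\mu$ under the initial positions $z$, on triangular honeycombs with given $b$ and $c$ and any $d$.

\begin{proposition}[Law of the initial positions]\label{prop:law}
For almost every $(b,c)$, the measure $\mu_{b,c}$ is the restriction to $C$ of
\begin{equation}\label{eq:periodise}
(-1)^M\sum_{m\in\{0,1\}^n}(-1)^{(n-1)|m|}\rho(\,\cdot-m).
\end{equation}
\end{proposition}

\begin{proof}
Fix $d$. We show that its contribution $\mu^d_{b,c}$ is given by the terms with $|m|=n-d$.

\emph{Step 1: removing the left and right sides.} Let $b=(b',b'')\in(0,1)^{n-d}\times(0,1)^d$ and $c=(c',c'')\in(0,1)^d\times(0,1)^{n-d}$, where we only assume that each of the four blocks is increasing. An \emph{open honeycomb} is a honeycomb in $\{t\geq0\}$ with initial word $w_*$ and the following unbounded edges:
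\begin{itemize}
\item horizontal edges, of colour $0$ to the left at the times $b'$ and of colour $1$ to the right at the times $c'$;
\item particles $l_1$ on the lines $z+t=b''_i$, and particles $r_0$ on the lines $z=1-c''_j$.
\end{itemize}
Let $\mu'_{b,c}$ be the image of $\mu$ under their initial positions.

Take an open honeycomb with initial positions in $C$, and prolong its initial edges downwards. In each half-plane $\{x_i<0\}$ we then see a rotated outer part. Its edges have (type, colour) equal to $(i+1,0)$, $(i+2,1)$ or $(i,3)$. These three lists are disjoint, so no point of the honeycomb has two negative coordinates. Thus the open honeycomb consists of a honeycomb in $T$, which is triangular except perhaps for the order of the colours on the left and right sides, and of two outer parts attached to these sides. Conversely, by the first statement of Lemma \ref{lem:wall}, any such three pieces form an open honeycomb.

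Integrate $\Phi(b)\Phi'(c)$ over the two outer parts, with $\Phi,\Phi'$ antisymmetric. By Lemma \ref{lem:wall}, only the triangular honeycombs remain. Hence, for almost all $b,c\in C$,
\begin{equation}\label{eq:shuffle}
\mu^d_{b,c}=\sum_{\sigma,\sigma'}\sgn(\sigma\sigma')\,\mu'_{\sigma b,\sigma'c}\qquad\text{on }C,
\end{equation}
where $\sigma$ and $\sigma'$ run over the ways of splitting $b$ and $c$ into two increasing blocks of the required sizes.

\emph{Step 2: removing the collisions.} Put $q=(b''_1,\dots,b''_d,1-c''_{n-d},\dots,1-c''_1)$. Let $\nu_{b,c}$ be the image of the measure on free histories with $\kappa=1^d0^{n-d}$ under $q+\eta$. It is locally finite by Lemma \ref{lem:free}.

An open honeycomb with no event after a time $t_1>1$ has at that time the word $w=l_1^dr_0^{n-d}$ and the positions $z=q-t_1(1^d,0^{n-d})$. By Lemma \ref{lem:wave} on $[0,t_1]$, the integral of $A_k(\text{initial positions})$ over these honeycombs is $\Psi_{t_1}(z,w)$. On the other hand, expanding the exponentials of $K$ in powers of $X$ shows that $e^{k\cdot z}\psi_w(t_1,k)$ is the integral of $e^{k\cdot(q+\eta)}$ over the free histories with no event after $t_1$. Invert these Laplace transforms of compactly supported measures, and let $t_1\to\infty$ by monotone convergence. With $\Alt\nu=\sum_{\sigma\in S_n}\sgn(\sigma)\,\sigma_*\nu$, we get
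\begin{equation}\label{eq:KM}
\mu'_{b,c}=\Alt\nu_{b,c}\qquad\text{on }C .
\end{equation}

\emph{Step 3: summation.} We first antisymmetrise $\nu_{b,c}$ over $S_d\times S_{n-d}$ only. By Lemma \ref{lem:free}, the result has Laplace transform
\[
(-1)^{\binom d2+\binom{n-d}2+d(n-d)}\,\frac{e^{|u|}}{V(k)}\;A_u(b')A_v(b'')\;A_v(-c')A_u(-c'')
\]
on an open set of real $k=(v,u)$. The sums in \eqref{eq:shuffle} are now Laplace expansions of determinants. They turn the last four factors into $(-1)^{d(n-d)}A_k(b)A_k(-c)$. We obtain the Laplace transform of
\[
(-1)^{\binom d2+\binom{n-d}2}\rho\big(\,\cdot-(0^d,1^{n-d})\big).
\]
Since $\rho$ is antisymmetric, completing the antisymmetrisation in \eqref{eq:KM} sums this over all rearrangements $m$ of $(0^d,1^{n-d})$. Finally, $\binom d2+\binom{n-d}2\equiv M+(n-1)(n-d)$ modulo $2$.
\end{proof}

\subsection{The volume formula for one triangle}

\begin{theorem}[Three-holed sphere]\label{th:pants}
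Every $G\in\mathcal G$ is connected and has $n^2$ trivalent vertices. For all $a\in\Hreg^3$ with $|a|\in\Z$,
\[
\sum_{G\in\mathcal G}\vol\big[\honey_+^G(a)\big]=W_{0,3}(a).
\]
\end{theorem}

\begin{proof}
Take $k_j=2\pi i(\lambda_j+\frac{n+1}2-j)$, so that $e^{k_j}=(-1)^{n-1}$. The measure \eqref{eq:periodise} is antisymmetric, so the integral of $A_k$ over $C$ equals that of $e^{k\cdot z}$ over $(0,1)^n$. The cubes $(0,1)^n-m$ tile $(-1,1)^n$, and $e^{k\cdot m}$ cancels the sign $(-1)^{(n-1)|m|}$. Thus
\[
\int A_k\,\dd\mu_{b,c}=(-1)^M\frac{A_k(b)A_k(-c)}{V(k)}.
\]
We have $V(k)=(-i)^MD_\lambda$, and Weyl's character formula reads $A_k=i^M\phi_\lambda$ on $\Hreg$. In the variables \eqref{eq:abc}, the identity becomes
\[
\int\overline{\phi_\lambda(a^2)}\,\dd\mu_{b,c}=\frac{\phi_\lambda(a^0)\phi_\lambda(a^1)}{D_\lambda}\qquad\text{for every highest weight }\lambda .
\]
By \eqref{eq:orth}, the measure $W_{0,3}(a)\delta_\Z(|a|)\,\dd a^2$ satisfies the same identities. Characters span a dense space of continuous class functions, so the two measures agree. Hence
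\begin{equation}\label{eq:image}
\text{the boundary values map $\mu$ to }W_{0,3}(a)\,\delta_\Z(|a|)\,\dd a .
\end{equation}

Each $\honey^G$ is open and so has positive measure. Every component of $G$ reaches the boundary. If $G$ were disconnected, its boundary values would therefore satisfy two independent affine relations, contrary to \eqref{eq:image}.

To count vertices, dilate the triangle by a factor $R$. Proposition \ref{prop:law} and its proof are unchanged, except that $\rho$ is translated by $Rm$. The total mass of $\mu_{b,c}$ is therefore multiplied by $R^M$. A graph with $h$ exchanges has its contribution multiplied by $R^h$. As all contributions are positive, every graph has $M$ exchanges. It also has $n$ horizontal boundary edges, hence $2M+n=n^2$ trivalent vertices.

By \eqref{eq:vol} and \eqref{eq:image}, $\sum_G\vol[\honey^G(a)]=W_{0,3}(a)$ for almost every $a$. Call a form \eqref{eq:forms} \emph{exceptional} if it is not constant on $\mathcal L^G$ but depends only on the boundary values. Its zero set is then a rational hyperplane of values of $a$. Suppose that $a$ lies on none of these hyperplanes. Then no non-constant form vanishes at a generic point of the fibre of $\mathcal L^G$ over $a$. By Lemma \ref{lem:heights}, it follows that
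\begin{equation}\label{eq:null}
\honey^G_+(a)\setminus\honey^G(a)\text{ has volume zero},
\end{equation}
and, by dominated convergence, that $\vol[\honey^G(\cdot)]$ is continuous at $a$. Since $W_{0,3}$ is continuous, the identity holds at every such $a$ with positive entries.

For arbitrary $a$, it therefore holds at $a+\varepsilon\xi$ for all small $\varepsilon>0$. By Lemma \ref{lem:heights}, the indicator of $\honey^G(a+\varepsilon\xi)-\varepsilon\xi^G$ converges pointwise to that of $\honey_+^G(a)$. Letting $\varepsilon\to0$ gives the theorem.
\end{proof}

\section{Proof of Theorem \ref{th:main}: gluing the triangles}\label{sec:gluing}

\begin{proof}[Proof of \eqref{eq:main}]
By Theorem \ref{th:pants}, every $G\in\mathcal G^N$ is connected, and each $G_i$ has $(n-1)(n-2)/2$ independent cycles. There are $3g-3+p$ glued pairs of sides. So $G$ has $(g-1)n^2+1+pM$ independent cycles, which is the announced dimension.

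Give the $e$-th glued pair the boundary values $\theta_e$ and $\tilde\theta_e$, and let $a_i$ be the resulting boundary values of the $i$-th triangle. In \eqref{eq:vol}, take $x^\circ$ to be a trivalent vertex of the first triangle, and write each gluing condition as
\[
\delta(y+y'-1)=\int\delta(y-\theta)\,\delta(y'-1+\theta)\,\dd\theta .
\]
The first triangle contributes $\vol[\honey_+^{G_1}(a_1)]$. Each other triangle keeps all its equations and contributes $\vol[\honey_+^{G_i}(a_i)]\,\delta_\Z(|a_i|)$. Moreover $|a_1|$ is then an integer, because $\sum_i|a_i|$ is. Theorem \ref{th:pants} gives
\[
\sum_{G}\vol\big[\honey^G_+(\alpha)\big]=\int\prod_{i=1}^NW_{0,3}(a_i)\prod_{i=2}^N\delta_\Z(|a_i|)\prod_e\dd\theta_e .
\]
Expand the $N$ series, and integrate first with the sums $s_e=|\theta_e|\in\R/\Z$ fixed. By \eqref{eq:orth}, each gluing forces the same $\lambda$ on its two sides and contributes a factor $1$. The result is $W_{g,p}(\alpha)$, whatever the $s_e$.

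It remains to integrate $\prod_{i\geq2}\delta_\Z(|a_i|)$ over the $s_e$. Choose a spanning tree of the graph of adjacent triangles, rooted at the first one. Integrating along its edges, starting from the leaves, removes the Dirac combs one at a time. So this integral is $1$.
\end{proof}

\begin{proof}[Proof of the second statement]
We claim that an exceptional form cannot be written as $\sum_i\gamma_i|a^i|+\text{const}$. Suppose it could. Adding $1$ and $-1$ alternately to the heights along a path from $\partial_iT$ to $\partial_jT$ shows that $\gamma_i-\gamma_j$ is an integer.

Next, let $(s_0,s_1,s_2)$ be a permutation of $(1,-1,0)$. Add $s_\ell$, $-s_{\ell-1}$ or $0$ to the height of each edge of type $\ell$, according as its colour is $0$, $1$ or $3$. This preserves $\mathcal L^G$ and adds $s_{i+1}$ to every entry of $a^i$. It changes each coordinate of each vertex by at most $1$, hence the form by at most $2$. So $n|\gamma_i-\gamma_j|\leq2$, and the $\gamma_i$ are all equal. The form is then constant, a contradiction.

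If no triangle is glued to itself, the three sides of a triangle carry three different variables among the $\alpha_j$ and $\theta_e$. For a given $G$, the affine relations between these variables involve only the sums $|\alpha_j|$ and $|\theta_e|$. By the claim, no exceptional form vanishes identically on the space of solutions. So for $\alpha$ outside finitely many hyperplanes, no exceptional form vanishes at a generic choice of the $\theta_e$. We conclude by \eqref{eq:null} and the disintegration used above.
\end{proof}

\begin{remark}[Degenerate honeycombs are needed]\label{rem:necessary}
If some $\alpha_j$ has an entry $0$, then $\honey^G(\alpha)$ is empty, because no edge can end at a corner of $T$. A more serious case is $(g,p)=(1,1)$, where the left side of $T$ is glued to the right side, so that $b=c$.

In that case, a non-degenerate honeycomb must have an exchange before time $b_1$. Otherwise its word is still $w_*$ at that time. If $0<d<n$, the two horizontal boundary edges at time $b_1=c_1$ would overlap between the last $r_1$ and the first $l_0$. If $d=0$ or $d=n$, the particle $r_0$ or $l_1$ which has to leave at that time would not exist.

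For fixed $b=c$, the non-degenerate honeycombs thus have total mass $O(b_1)$. By Theorem \ref{th:pants} and \eqref{eq:orth} with $\lambda=0$, the sets $\honey_+^G$ have total mass at least $\Delta(a^1)^2/(D_0\max\Delta)$. This bound stays away from $0$ when $b_1\to0$ and the other $b_j$ are fixed. Integrating over $b$, we see that replacing $\honey_+^G$ by $\honey^G$ makes the right-hand side of \eqref{eq:main} strictly too small, for a set of classes $\alpha_1$ of positive measure.
\end{remark}

\end{document}
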